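\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\h{\mathfrak h}
\def\G{\mathcal G}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\ov{\overline}
\def\wh{\widehat}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Sharp smoothing for the Benjamin--Ono equation]
{Sharp smoothing properties of the Benjamin--Ono equation on the torus
for all $s>-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonlinear smoothing of Tao's gauge transform along the
Benjamin--Ono flow on $H^s(\T,\R)$ in the whole range of well-posedness,
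$s>-1/2$. The gain is $\min\{s+1/2,1\}$ derivatives, uniformly in time,
with the loss of the square root of a logarithm at $s=1/2$. For generic
data it cannot be improved at any nonzero time. We also show that an
explicit correction of the gauge transform has exactly twice this gain.
The estimates come from high frequency approximations of the nonlinear
Fourier transform, valid for all $s>-1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the periodic Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
\partial_tu=\mathrm H[\partial_x^2u]-\partial_x(u^2),
\qquad x\in\T:=\R/2\pi\Z,\quad t\in\R,
\end{equation}
a model for long internal waves \cite{Benj}. The unknown $u$ is real and
$\mathrm H$ is the Fourier multiplier with symbol $-i\,{\rm sign}(n)$.
By Galilean invariance we may work in $H^s_{r,0}$, the space of real
elements of $H^s\equiv H^s(\T,\C)$ with mean zero.

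Molinet \cite{Mol} proved that \eqref{BO} is globally well-posed for
$s\ge0$, using the gauge transform of Tao \cite{Tao}. G\'erard, Kappeler
and Topalov \cite{GKT1} showed that the flow extends continuously to
$H^s_{r,0}$ for $s>-1/2$, and that it does not for $s\le-1/2$; see also
\cite{KLV}. Throughout, $u(t)$ is this solution with initial datum $u_0$.

Let $e_n:=e^{inx}$, let $\Pi$ and $\Pi_{>0}$ be the projections onto the
frequencies $n\ge0$ and $n>0$, and let $\partial_x^{-1}$ be the primitive
with mean zero. Tao's gauge transform is
$$
\G(u):=\partial_x\Pi[\ov g]=-i\Pi[\ov g\,u],
\qquad g\equiv g(u):=e^{i\partial_x^{-1}u}.
$$
For $s>-1/2$ the space $H^{s+1}$ is an algebra, so that
$\G:H^s_{r,0}\to H^s$ is continuous. Nonlinear smoothing is the statement
that $w(t):=\G(u(t))$ differs from a linear evolution of $w_0:=\G(u_0)$
by a term which is more regular than $u_0$.

Isom, Mantzavinos, Oh and Stefanov \cite{IMOS} obtained a gain of up to
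$1/3$ of a derivative for $1/6<s\le1$. The best results known to us are
those of G\'erard, Kappeler and Topalov \cite{GKT}, which concern $s\ge0$
and are the basis of recent work on the Talbot effect \cite{Chen}. They
compare $w(t)$ with
$$
w_L(t):=\sum_{n\ge1}e^{it(n^2-\|u_0\|^2)}\wh w_0(n)e_n
\qquad\text{and}\qquad
w_{L,*}(t):=\sum_{n\ge1}e^{it\omega_n}\wh w_0(n)e_n,
$$
where $\omega_n=\omega_n(u_0)$ are the BO frequencies, recalled in
\eqref{flow} below. The gain is $\min\{2s,1\}$ for $w_L$ and
$$
\tau(s):=\min\{s+1/2,\,1\}
$$
for $w_{L,*}$, in both cases with an arbitrarily small loss at $s=1/2$.
Of these two estimates, only the first is shown in \cite{GKT} to be
sharp, and only for $s<1/2$. It is remarked there, without proof or
exponents, that smoothing persists for some negative $s$.

\subsection{Approximation of $u(t)$}
Below $L^2$ the function $w_L$ is not defined, but $w_{L,*}$ is.
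For $s>-1/2$ and $n\ge1$ set
$$
\rho(n):=\begin{cases}
n^{s+1/2}&\text{if }-1/2<s<1/2,\\
n\,(1+\log n)^{-1/2}&\text{if }s=1/2,\\
n&\text{if }s>1/2.
\end{cases}
$$
For $k=1,2$ let $X^s_k$ be the Hilbert space with norm
$$
\|f\|_{s,k}:=\Big(\sum_{n\in\Z}\la n\ra^{2s}\rho(\la n\ra)^{2k}
|\wh f(n)|^2\Big)^{1/2},\qquad \la n\ra:=\max\{1,|n|\}.
$$
Thus $X^s_k=H^{s+k\tau(s)}$ unless $s=1/2$.

\begin{theorem}\label{T1}
Let $s>-1/2$ and $R>0$. There is $C=C(s,R)$ such that for all
$u_0\in H^s_{r,0}$ with $\|u_0\|_s\le R$ and all $t\in\R$,
\begin{gather}
\|w(t)-w_{L,*}(t)\|_{s,1}\le C,\label{main1}\\
\big\|u(t)-2{\rm Re}\big(ie^{i\partial_x^{-1}u(t)}w_{L,*}(t)\big)
\big\|_{s,1}\le C.\label{main1u}
\end{gather}
\end{theorem}

The weight in \eqref{main1} cannot be multiplied by any factor tending
to infinity. Given $\theta:\N\to[1,\infty)$ with $\theta(n)\to\infty$,
denote by $\|f\|_{s,k,\theta}\in[0,\infty]$ the norm obtained from
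$\|f\|_{s,k}$ by replacing $\rho^{k}$ with $\theta\rho^{k}$.

\begin{theorem}\label{T2}
Let $s>-1/2$ and $\theta(n)\to\infty$. For every $u_0$ in a dense
$G_\delta$ subset of $H^s_{r,0}$,
$$
\|w(t)-w_{L,*}(t)\|_{s,1,\theta}=\infty\qquad\text{for all }t\ne0.
$$
\end{theorem}

\begin{remark}
Take $\theta(n)=(1+\log n)^{1/2}$. For generic $u_0$ and all $t\neq0$,
the difference $w(t)-w_{L,*}(t)$ then lies in no $H^{s+\tau(s)+\e}$,
$\e>0$, and for $s=1/2$ it does not lie in $H^{3/2}$. For $s\ge1/2$ the
same is true of $w(t)-w_L(t)$, because $w_L(t)-w_{L,*}(t)\in H^{3s}$ by
\eqref{freqdiff} below. Hence the estimate of $w-w_L$ in
\cite[Theorem 1]{GKT} is also sharp in the range $s\ge1/2$.
\end{remark}

\subsection{Approximation of $u(t)$ with a corrected gauge transform}
The obstruction in Theorem \ref{T2} can be removed by changing the gauge.
Let $v\equiv v(u):=e^{-i\partial_x^{-1}\Pi u}$, so that $\ov g=v/\ov v$ and
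$\G(u)=\Pi_{>0}[\partial_x(v/\ov v)]$. We differentiate only the
numerator and define
$$
\G^\sharp(u):=\Pi_{>0}\Big[\frac{\partial_xv}{\ov v}\Big]
=-i\,\Pi_{>0}[\ov g\,\Pi u].
$$
Define $w^\sharp$, $w^\sharp_L$, $w^\sharp_{L,*}$ as $w$, $w_L$,
$w_{L,*}$, with $\G^\sharp$ in place of $\G$, and set
$$
\nu\equiv\nu(s):=\min\{2s+1,\,1\}.
$$

\begin{theorem}\label{T3}
Let $s>-1/2$ and $R>0$.

\noindent{\rm(i)} There is $C=C(s,R)$ such that for all $u_0\in H^s_{r,0}$
with $\|u_0\|_s\le R$ and all $t\in\R$, with $v(t):=v(u(t))$,
\begin{gather}
\|w^\sharp(t)-w^\sharp_{L,*}(t)\|_{s,2}\le C,\label{main2}\\
\Big\|u(t)-2{\rm Re}\Big(\frac{i}{v(t)}\,
\Pi\big[\ov{v(t)}\,w^\sharp_{L,*}(t)\big]\Big)\Big\|_{s+\nu}\le C.
\label{main2u}
\end{gather}
If $s\ge0$, then also
$\|w^\sharp(t)-w^\sharp_L(t)\|_{s+\min\{2s,2\}}\le C(1+|t|)$.

\noindent{\rm(ii)} If $\theta(n)\to\infty$, there is no $C$ for which
\eqref{main2} holds, for all such $u_0$ and $t$, with the norm
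$\|\cdot\|_{s,2,\theta}$.
\end{theorem}

\begin{remark}
For $L^2$ data the errors in \eqref{main2} and \eqref{main2u} are bounded
in $H^1$, compared with $H^{1/2}$ in \cite[Theorem 2]{GKT}. For $s>1/2$,
\eqref{main2} gains two derivatives. Our optimality statements concern
\eqref{main1} and \eqref{main2}; we make no such claim for
\eqref{main1u} and \eqref{main2u}.
\end{remark}

\subsection{High frequency approximation of the nonlinear Fourier transform}
We recall the construction of G\'erard and Kappeler \cite{GK}. For
$u\in L^2_{r,0}$, the Lax operator $L_uf:=Df-\Pi[uf]$, $D:=-i\partial_x$,
is self-adjoint on the Hardy space $\Pi L^2$. It has simple eigenvalues
$\lambda_0<\lambda_1<\cdots$ and an orthonormal basis of eigenfunctions
$f_n$, normalized by $\la f_0|1\ra>0$ and $\la f_n|e_1f_{n-1}\ra>0$.
The numbers $\gamma_n:=\lambda_n-\lambda_{n-1}-1$ are nonnegative,
$\|u\|^2=2\sum n\gamma_n$, and
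\begin{equation}\label{lambda}
\lambda_n=n-\sum_{k>n}\gamma_k .
\end{equation}
The nonlinear Fourier transform, or Birkhoff map,
$\Phi(u)=(\zeta_n)_{n\ge1}$ is given by
\begin{equation}\label{kappa}
\zeta_n:=\frac{\la1|f_n\ra}{\sqrt{\kappa_n}},\qquad
\kappa_n:=\frac1{\lambda_n-\lambda_0}\prod_{1\le p\ne n}
\Big(1-\frac{\gamma_p}{\lambda_p-\lambda_n}\Big)>0,
\end{equation}
and satisfies $|\zeta_n|^2=\gamma_n$. We use the following results of
\cite{GK} and \cite[Section 2 and Appendix A]{GKT1}, valid for every
$s>-1/2$.
\begin{itemize}
\item[(B1)] $\Phi$ extends or restricts to a homeomorphism
$H^s_{r,0}\to\h^{s+1/2}$. Both $\Phi$ and $\Phi^{-1}$ map bounded sets to
bounded sets.
\item[(B2)] Along the flow of \eqref{BO},
\begin{equation}\label{flow}
\zeta_n(u(t))=e^{it\omega_n}\zeta_n(u_0),\qquad
\omega_n:=n^2-2\sum_{k\ge1}\min\{n,k\}\,\gamma_k(u_0).
\end{equation}
\end{itemize}
For $s<0$ the quantities $\gamma_n=|\zeta_n|^2$, $\lambda_n$, $\kappa_n$
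are given by the same formulas. They are conserved and depend
continuously on $u$. We encode $\Phi(u)$ in the two series
$$
Z(u):=\sum_{n\ge1}\sqrt n\,\zeta_n\,e_n,\qquad
Z^\sharp(u):=\sum_{n\ge1}\lambda_n\sqrt{\kappa_n}\,\zeta_n\,e_n .
$$

\begin{theorem}\label{T4}
For every $s>-1/2$ the maps
$$
\G-iZ:H^s_{r,0}\to X^s_1,\qquad
\G^\sharp-iZ:H^s_{r,0}\to H^{s+\nu},\qquad
\G^\sharp-iZ^\sharp:H^s_{r,0}\to X^s_2
$$
are continuous, and bounded on bounded sets.
\end{theorem}

\begin{remark}
The first statement says that
$\Phi_0(u):=(-in^{-1/2}\wh{\G(u)}(n))_{n\ge1}$ approximates $\Phi$ with
the gain $\rho$. This extends \cite[Theorem 3]{GKT} from $s\ge0$ to
$s>-1/2$ and gives the endpoint at $s=1/2$. By Theorem \ref{T2} and
\eqref{diff} below, the gain is optimal for every $s$; in \cite{GKT}
optimality in the Sobolev scale is proved for $0<s\le1/2$.
\end{remark}

\subsection{Comments}
(i) The strategy of deriving smoothing from an approximation of $\Phi$ is
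that of \cite{GKT}. Lemmas \ref{Lkappa}, \ref{Lg} and \ref{Lhankel} adapt
arguments of \cite{GKT} and \cite[Appendix A]{GKT2}. The passage from
\eqref{main1} to \eqref{main1u} also follows \cite{GKT}, where it is
attributed to Tzvetkov. Our main step is different. In place of a Neumann
series for $f_n$ we use the exact formula \eqref{matrix} for the matrix
$\la f_m|ge_n\ra$. Its numerator is a scalar product of a vector
depending on $m$ with one depending on $n$, so Hilbert's inequality
applies without loss.

(ii) The Hankel term $\G-\G^\sharp$ is isolated in the proof of
\cite[Lemma 3]{GKT}. The rest, called $T_{3,n}$ there, is our $y_n-z_n$
below. It is shown there to gain $2s+1/2$ derivatives for $0\le s<1/2$,
whereas we obtain $2s+1$ for $|s|<1/2$.\footnote{For $s>1/2$ the arXiv
version of \cite{GKT} records the gain $(1+s)-$ for this term. By Theorem
\ref{T3}(ii) this has to be capped at $2$: the bound for $B_{n,p}$ there
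omits a term $n^{-2}$. The theorems of \cite{GKT} are not affected.}

(iii) Combining a gauge transform with a quadratic normal form correction
is a known idea, see \cite{IT}, \cite{IMOS}. Expansions of a different
kind, for normal form coordinates near finite gap tori, are constructed
in \cite{KM}.

\subsection{Organization of the paper. Notations}
Theorem \ref{T4} is proved in Section \ref{S2}, Theorems \ref{T1} and
\ref{T3}(i) in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3}(ii) in
Section \ref{S4}. Appendix \ref{App} contains the estimates for products
and Hankel operators.

We write $\la f|h\ra=\frac1{2\pi}\int_\T f\ov h\,dx$,
$\wh f(n)=\la f|e_n\ra$, $\|f\|_s^2=\sum\la n\ra^{2s}|\wh f(n)|^2$,
$\|f\|=\|f\|_0$ and $\Pi^\perp={\rm Id}-\Pi$. The space $\h^s$ consists of
the sequences with $\|c\|_s^2:=\sum_{n\ge1}n^{2s}|c_n|^2<\infty$. The
notation $a\asymp b$ means $a\lesssim b\lesssim a$. The function $\rho$
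increases to infinity, $\rho(2n)\lesssim\rho(n)$, and
\begin{equation}\label{rho}
\rho(n)\le n^{\nu}\lesssim\rho(n)^2\le n^{2s+1},\qquad
\Lambda(n):=\Big(\sum_{p=1}^np^{-2s}\Big)^{1/2}\asymp\frac n{\rho(n)} .
\end{equation}

\section{Proof of Theorem \ref{T4}}\label{S2}

In this section $s>-1/2$ and $\|u\|_s<R$. Implicit constants depend only
on $s$ and $R$. By (B1), $\eta:=\|\Phi(u)\|_{s+1/2}\lesssim1$, and
\begin{equation}\label{gammatail}
\sum_{k\ge n}\gamma_k\le\eta^2n^{-2s-1}\qquad(n\ge1).
\end{equation}
Also $|\lambda_p-\lambda_n|\ge|p-n|$ and $\|g\|_{s+1}\lesssim1$. We use
the elementary bound $|1-\prod(1-a_p)|\le Se^S$, where $S=\sum|a_p|$.

\begin{lemma}\label{Lkappa}
For $n\ge1$,
$\lambda_n\sqrt{\kappa_n}=\sqrt n\,\big(1+O(\eta^2n^{-\nu})\big)$.
\end{lemma}

\begin{proof}
By \eqref{lambda}, both $\lambda_n/n$ and $n/(\lambda_n-\lambda_0)$ are
$1+O(\eta^2/n)$. Moreover
$$
\sum_{p\ne n}\frac{\gamma_p}{|\lambda_p-\lambda_n|}
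\le\frac2n\sum_{p\le n/2}\gamma_p+\sum_{p>n/2}\gamma_p
\lesssim\eta^2n^{-\nu}.
$$
Hence $|\sqrt{n\kappa_n}-1|\le|n\kappa_n-1|\lesssim\eta^2n^{-\nu}$.
\end{proof}

It will suffice to consider finite gap potentials, that is, those for
which $\Phi(u)$ has finite support. By (B1) they are smooth and dense in
$H^s_{r,0}$. Put $g_n:=e_{-n}f_n$. For a finite gap potential, $g_n=g$ for
all large $n$ (see \cite{GK} and the introduction of \cite{GKT2}).
Furthermore $\la g_n|g_{n-1}\ra=\sqrt{\mu_n}$, where by \cite[(4.9)]{GK}
\begin{equation}\label{mu}
\mu_n=\Big(1-\frac{\gamma_n}{\lambda_n-\lambda_0}\Big)\prod_{1\le p\ne n}
\Big(1-\frac{\gamma_n\gamma_p}
{(\lambda_p-\lambda_n)(\lambda_{p-1}-\lambda_{n-1})}\Big)\in(0,1].
\end{equation}

\begin{lemma}\label{Lg}
For any finite gap potential and any $n\ge0$,
$$
\|g_n\|_{s+1}\lesssim1,\qquad
\|g_n-g\|\lesssim\eta\la n\ra^{-s-1/2},\qquad
|\la g_n|g\ra-1|\lesssim\la n\ra^{-2s-1}.
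$$
\end{lemma}

\begin{proof}
The function $g_n$ is smooth and satisfies
$Dg_n=(\lambda_n-n)g_n+\Pi_{\ge-n}[ug_n]$, where $\Pi_{\ge-n}$ projects
onto the frequencies $\ge-n$. Fix $a$ with $\max\{1/2,s\}<a<s+1$. By
\eqref{P1}, interpolation and $\|g_n\|=1$,
$$
\|g_n\|_{s+1}\lesssim1+\|g_n\|_a\le1+\|g_n\|_{s+1}^{a/(s+1)} .
$$
This gives the first bound. Next, \eqref{mu} yields
$$
\|g_k-g_{k-1}\|^2\le2(1-\mu_k)\lesssim\gamma_k\sigma_k,\qquad
\sigma_k:=\frac1k+\sum_{p\ne k}\frac{\gamma_p}{(p-k)^2}.
$$
We have $\sum_{M\le k<2M}\sigma_k\lesssim1$ for every $M\ge1$. The
Cauchy--Schwarz inequality on dyadic blocks and \eqref{gammatail} give
$$
\|g_n-g\|\le\ell_n:=\sum_{k>n}\|g_k-g_{k-1}\|
\lesssim\eta\la n\ra^{-s-1/2}.
$$
Finally ${\rm Re}\la g-g_n|g\ra=\frac12\|g-g_n\|^2\le\ell_n^2$. Since
$\la g_k-g_{k-1}|g_{k-1}\ra$ is real, we also have
$|{\rm Im}\la g-g_n|g\ra|
=|\sum_{k>n}{\rm Im}\la g_k-g_{k-1}|g-g_{k-1}\ra|\le\ell_n^2$.
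\end{proof}

Introduce
$$
y_n:=\la\Pi u|ge_n\ra,\qquad z_n:=\la\Pi u|f_n\ra,\qquad
G_j:=\wh{\ov g}(j).
$$
Since $L_u1=-\Pi u$, we have $z_n=-\lambda_n\la1|f_n\ra$. Therefore
\begin{equation}\label{yz}
\G^\sharp(u)=-i\sum_{n\ge1}y_ne_n,\qquad
Z^\sharp(u)=-\sum_{n\ge1}z_ne_n,\qquad |z_0|\le|\lambda_0|\le\eta^2.
\end{equation}
By Lemma \ref{Lkappa}, $\sum_{m\ge0}\la m\ra^{2s}|z_m|^2\lesssim1$.

\begin{proposition}\label{Pmain}
There is $N_0=N_0(s,R)$ such that, for any finite gap potential and any
power of two $N\ge N_0$,
\begin{equation}\label{tail}
\sum_{n\ge N}n^{2s}\rho(n)^4|y_n-z_n|^2\lesssim
\sum_{j\ge N/2}\big(j^{2s+2}|G_j|^2+j^{2s}|z_j|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{gammatail} we can choose $N_0\ge2$ so that
$0\le m-\lambda_m\le1/2$ for $m\ge N_0/2$. The operator $D-u$ is symmetric
on $L^2$, and
$$
(D-u)[ge_n]=n\,ge_n,\qquad (D-u)f_m=\lambda_mf_m-\Pi^\perp[uf_m].
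$$
With $q_n:=\Pi^\perp[ge_n]$ it follows that
\begin{equation}\label{matrix}
(\lambda_m-n)\la f_m|ge_n\ra=K_{nm}:=\la uf_m|q_n\ra
=\sum_{p\ge1}\wh{ug_m}(-m-p)\,G_{n+p}.
\end{equation}
Inserting the finite sum $\Pi u=\sum_mz_mf_m$ into $y_n$, we get for
$n\ge N_0$
\begin{equation}\label{expansion}
y_n=\la g_n|g\ra z_n+\sum_{m\ne n}\frac{z_mK_{nm}}{\lambda_m-n}.
\end{equation}
By Lemma \ref{Lg} and \eqref{rho}, $|\la g_n|g\ra-1|\lesssim\rho(n)^{-2}$,
so the term $(\la g_n|g\ra-1)z_n$ satisfies \eqref{tail}. Let $M\ge N$ be
the power of two with $M\le n<2M$. We split the sum in \eqref{expansion}
as $S_n^{\rm lo}+S_n^{\rm mid}+S_n^{\rm hi}$, according to whether
$m<M/2$, $M/2\le m<4M$ or $m\ge4M$.

By Lemma \ref{Lg} and \eqref{P1}, $\|ug_m\|_s\lesssim1$. With
$\Gamma_n[G]$ as in Lemma \ref{Lhankel}, this implies
\begin{equation}\label{Kbound}
|K_{nm}|\lesssim\Big(\sum_{p\ge1}(m+p)^{-2s}|G_{n+p}|^2\Big)^{1/2}
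\le\Gamma_n[G]\qquad\text{if }s\ge0\text{ or }m\le n.
\end{equation}

\emph{Low indices.} Here $n-\lambda_m\ge n/2$, so that
\begin{equation}\label{low}
|S_n^{\rm lo}|\lesssim\frac{\Gamma_n[G]}n\sum_{m\le n}|z_m|
\lesssim\frac{\Lambda(n)}n\,\Gamma_n[G]
\lesssim\frac{\Gamma_n[G]}{\rho(n)}.
\end{equation}
By \eqref{H1}, this term satisfies \eqref{tail}.

\emph{Middle indices.} Write $K_{nm}=\sum_pX_m(p)Y_n(p)$ with
$$
X_m(p):=(M+p)^s\,\wh{ug_m}(-m-p),\qquad Y_n(p):=(M+p)^{-s}G_{n+p}.
$$
As $m\asymp n\asymp M$ and $4s+2>0$,
$$
\|X_m\|_{\ell^2}\lesssim1,\qquad
\|Y_n\|_{\ell^2}^2\lesssim M^{-4s-2}\sum_{j>M}j^{2s+2}|G_j|^2 .
$$
Let $H_{nm}:=(\lambda_m-n)^{-1}$ for $m\ne n$ and $H_{nn}:=0$. In the
present range, $|H_{nm}-(m-n)^{-1}|\le(m-n)^{-2}$ for $m\ne n$. By the
inequalities of Hilbert and Young, the $\ell^2$ operator norm of
$(H_{nm})$ is bounded by an absolute constant. Hence, with all sums
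restricted to this range,
$$
\sum_n|S_n^{\rm mid}|^2\le\sup_n\|Y_n\|_{\ell^2}^2
\sum_p\sum_n\Big|\sum_mH_{nm}z_mX_m(p)\Big|^2
\lesssim\sup_n\|Y_n\|_{\ell^2}^2\sum_m|z_m|^2 .
$$
Since $\rho(n)^4\lesssim M^{4s+2}$, we conclude that
\begin{equation}\label{mid}
\sum_{M\le n<2M}n^{2s}\rho(n)^4|S_n^{\rm mid}|^2\lesssim
\Big(\sum_{j>M}j^{2s+2}|G_j|^2\Big)\sum_{M/2\le m<4M}m^{2s}|z_m|^2 .
\end{equation}
The first factor is $O(1)$, and we can sum over $M\ge N$.

\emph{High indices.} Here $\lambda_m-n\ge m/4$. If $s\ge0$, then by
\eqref{Kbound}
$$
|S_n^{\rm hi}|\lesssim\Gamma_n[G]\sum_{m\ge4M}\frac{|z_m|}m
\lesssim n^{-s-1/2}\,\Gamma_n[G]\le\frac{\Gamma_n[G]}{\rho(n)},
$$
and we conclude as for the low indices. If $-1/2<s<0$, we use the
orthogonality of the $f_m$. Write
$$
S_n^{\rm hi}=\la u\psi_n|q_n\ra,\qquad
\psi_n:=\sum_{m\ge4M}\frac{z_mf_m}{\lambda_m-n},
$$
and let $\beta:=1/4-s/2\in(1/4,1/2)$. By \eqref{P2},
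\begin{equation}\label{form}
|\la uf|h\ra|\le\|u\|_s\|f\ov h\|_{-s}\lesssim\|f\|_\beta\|h\|_\beta .
\end{equation}
As $\beta<1/2$, \eqref{form} and interpolation give
$\|\psi_n\|_{1/2}^2\le2\la L_u\psi_n|\psi_n\ra+C\|\psi_n\|^2$. Now
$$
\|\psi_n\|^2\lesssim\sum_{m\ge4M}\frac{|z_m|^2}{m^2}\lesssim n^{-2s-2},
\qquad
\la L_u\psi_n|\psi_n\ra\lesssim\sum_{m\ge4M}\frac{|z_m|^2}m
\lesssim n^{-2s-1}.
$$
Interpolating once more, $\|\psi_n\|_\beta\lesssim n^{\beta-s-1}$. Since
$\|q_n\|_\beta^2\le\sum_{j>n}j^{2\beta}|G_j|^2$, \eqref{form} yields
$$
\sum_{n\ge N}n^{2s}\rho(n)^4|S_n^{\rm hi}|^2\lesssim
\sum_{j>N}j^{2\beta}|G_j|^2\sum_{n<j}n^{4s+2\beta}
\lesssim\sum_{j>N}j^{2s+2}|G_j|^2 .
$$
In the last step we used $4s+2\beta=3s+1/2>-1$ and $4\beta+4s+1=2s+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For general $u\in H^s_{r,0}$ define $y_n$ and $z_n$, $n\ge1$, by
\eqref{yz}. Each of them is continuous in $u$ and bounded on bounded
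sets. The maps $u\mapsto(G_j)_{j\ge1}\in\h^{s+1}$ and, by Lemma
\ref{Lkappa}, $u\mapsto(z_j)_{j\ge1}\in\h^s$ are continuous. By density
and Fatou's lemma, \eqref{tail} holds whenever $\|u\|_s<R$. Its right hand
side is bounded, and tends to zero as $N\to\infty$ uniformly on compact
sets. This proves the claim for $\G^\sharp-iZ^\sharp$.

In the same way, Lemma \ref{Lkappa} shows that
$Z^\sharp-Z:H^s_{r,0}\to H^{s+\nu}$ is continuous and bounded on bounded
sets. By \eqref{H2}, so is
\begin{equation}\label{Q}
\G(u)-\G^\sharp(u)=-i\,\Pi_{>0}[\ov g\,\Pi^\perp u]
=-i\sum_{n\ge1}\Big(\sum_{p\ge1}G_{n+p}\,\ov{\wh u(p)}\Big)e_n
\end{equation}
as a map into $X^s_1$. The other two claims follow, since
$X^s_2\subset H^{s+\nu}\subset X^s_1$ by \eqref{rho}.
\end{proof}

\section{Approximations of the Benjamin--Ono flow}\label{S3}

Let $\|u_0\|_s\le R$ and let $U(t)$ be the Fourier multiplier with symbol
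$e^{it\omega_n}$, $n\ge1$. By (B1) and (B2), $\sup_t\|u(t)\|_s\lesssim1$,
$Z(u(t))=U(t)Z(u_0)$ and $Z^\sharp(u(t))=U(t)Z^\sharp(u_0)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Estimate \eqref{main1} follows from Theorem \ref{T4} and the identity
\begin{equation}\label{diff}
w(t)-w_{L,*}(t)=(\G-iZ)(u(t))-U(t)(\G-iZ)(u_0).
\end{equation}
Next, multiply $\ov gu=i\G(u)+\Pi^\perp[\ov gu]$ by $g$ and apply $\Pi$.
This gives
\begin{equation}\label{recon}
\Pi u=ig\,\G(u)-i\Pi^\perp[g\,\G(u)]+\Pi\big[g\,\Pi^\perp[\ov gu]\big].
\end{equation}
By \eqref{H2}, the last two terms are bounded in $X^s_1$ when $u$ is
bounded in $H^s$. Since $u=2{\rm Re}\,\Pi u$ and multiplication by $g$ is
bounded on $X^s_1$, \eqref{main1u} follows from \eqref{main1}.
\end{proof}

By \eqref{recon} and Theorem \ref{T4} we also have, on bounded subsets of
$H^s_{r,0}$,
\begin{equation}\label{uZ}
\|\Pi u+gZ(u)\|_{s,1}\lesssim1 .
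\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Identity \eqref{diff} holds for $w^\sharp$, $\G^\sharp$, $Z^\sharp$ as
well, and gives \eqref{main2}. The function $\ov v$ has no positive
frequencies, so $\Pi[\ov v\,\Pi f]=\Pi[\ov vf]$ for all $f\in H^s$. Take
$f=\ov g\,\Pi u$. Then $\Pi f=\la\Pi u|g\ra+i\G^\sharp(u)$, and
$\ov vf=v\,\Pi u$ has no negative frequencies. Thus
$$
\Pi u=\frac1v\,\Pi\big[\ov v\,\big(\la\Pi u|g\ra+i\G^\sharp(u)\big)\big].
$$
The functions $\ov v$ and $1/v$ are bounded in $H^{s+1}$, and
$|s+\nu|\le s+1$. By \eqref{P1} they act boundedly on $H^{s+\nu}$. Since
$\la\Pi u|g\ra=O(1)$ and $X^s_2\subset H^{s+\nu}$, \eqref{main2u} follows
from \eqref{main2}. Finally, for $s\ge0$,
\begin{equation}\label{freqdiff}
\omega_n-(n^2-\|u_0\|^2)=2\sum_{k>n}(k-n)\gamma_k=O(n^{-2s}).
\end{equation}
Hence $\|w^\sharp_{L,*}(t)-w^\sharp_L(t)\|_{3s}\lesssim|t|$, which together
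with \eqref{main2} gives the last claim.
\end{proof}

\section{Optimality of the smoothing estimates}\label{S4}

We will use two consequences of \eqref{flow},
\begin{equation}\label{increments}
\omega_{n+1}-\omega_n=2n+1-2\sum_{k>n}\gamma_k,\qquad
\omega_{n+1}-2\omega_n+\omega_{n-1}=2+2\gamma_n .
\end{equation}
Moreover $\wh{\G(u)}(j)=ijG_j$, so Theorem \ref{T4} implies that on
bounded subsets of $H^s_{r,0}$
\begin{equation}\label{Gprime}
G_j=\frac{\zeta_j}{\sqrt j}+G_j',\qquad
\sum_{j\ge N}j^{2s+2}|G'_j|^2\lesssim\rho(N)^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}: reduction}
The set $\R\setminus\{0\}$ is a countable union of compact sets $I$, each
of which is either an interval disjoint from $\pi\Z$ or a single point of
$\pi\Z\setminus\{0\}$. For such an $I$ and $C_0\in\N$ let
$$
\mathcal F:=\{u_0\in H^s_{r,0}:\
\|w(t)-w_{L,*}(t)\|_{s,1,\theta}\le C_0\text{ for some }t\in I\}.
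$$
This set is invariant under translations in $x$. It is closed, by Fatou's
lemma and the compactness of $I$, since each Fourier coefficient of
$w(t)-w_{L,*}(t)$ is continuous in $(t,u_0)$. By Baire's theorem it is
enough to show that $\mathcal F$ has empty interior.

Assume the contrary. Then the interior contains a finite gap potential
$\phi$ with $\wh\phi(1)\ne0$. After a small change of one action we may
assume that $\|\phi\|^2=2\sum k\gamma_k(\phi)$ is irrational, so that
\begin{equation}\label{irr}
e^{it\|\phi\|^2}\ne1\qquad\text{for all }t\in\pi\Z\setminus\{0\}.
\end{equation}
Let $\phi(t)$ be the solution with datum $\phi$. We consider solutions
$u^N(t)$ with data given by
$$
\Phi(u_0^N)=\Phi(\phi)+\delta\xi^N,
$$
where $\xi^N$ is finitely supported in $[\sqrt N,\infty)$ and bounded in
$\h^{s+1/2}$ uniformly in $N$. For every sufficiently small fixed
$\delta>0$, all $u_0^N$ lie in $\mathcal F$. Let $t_N\in I$ be
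corresponding times. Along a subsequence, $t_N\to t_*\in I$. Fix
$s'\in(-1/2,s)$. Since $\xi^N\to0$ in $\h^{s'+1/2}$,
\begin{equation}\label{weak}
u_0^N\to\phi,\qquad u^N(t_N)\to\phi(t_*)\qquad\text{in }H^{s'}.
\end{equation}
Unless indicated otherwise, $\omega_n$ and $\gamma_n$ now refer to
$u_0^N$. Set
$$
B_n(u):=\sum_{p\ge1}\frac{\zeta_{n+p}(u)}{\sqrt{n+p}}\,\ov{\wh u(p)} .
$$
We claim that, as $N\to\infty$,
\begin{equation}\label{red}
\sum_{n\ge N/2}n^{2s}\rho(n)^2
\big|B_n(u^N(t_N))-e^{it_N\omega_n}B_n(u_0^N)\big|^2\to0 .
\end{equation}
Indeed, restrict $w-w_{L,*}$ and $w^\sharp-w^\sharp_{L,*}$, at time $t_N$,
to the frequencies $n\ge N/2$. Both restrictions tend to zero in $X^s_1$,
the first because $\theta(n)\to\infty$ and the second by \eqref{main2}.
Their difference is computed from \eqref{Q}. In that formula, replacing
$G_j$ by $\zeta_j/\sqrt j$ causes an error $O(1/\rho(N))$, by
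\eqref{Gprime} and \eqref{H1}. This proves \eqref{red}.

\subsection{Proof of Theorem \ref{T2} for $s>1/2$}
Let $\xi^N_j:=N^{-s-1/2}$ for $j\in\{N,2N,3N+1\}$, and $\xi_j^N:=0$
otherwise. For each of these three indices $j$ and fixed $p\ge1$,
$$
B_{j-p}(u^N(t))=\frac{\delta N^{-s-1/2}}{\sqrt j}
\Big(e^{it\omega_j}\,\ov{\wh{u^N(t)}(p)}+O(N^{-s})\Big).
$$
By \eqref{increments} and \eqref{gammatail},
$\omega_j-\omega_{j-p}=2jp-p^2+o(1)$. As $\rho(n)=n$, we infer from
\eqref{red} and \eqref{weak} that
\begin{equation}\label{spike}
e^{it_N(2jp-p^2)}\,\wh\phi(p)\to\wh{\phi(t_*)}(p).
\end{equation}
Take $p=1$. Since $\wh\phi(1)\ne0$, the three sequences $e^{2it_Nj}$ have
a common limit $c$, with $|c|=1$ and $c=c^2=c^3e^{2it_*}$. Hence $c=1$
and $t_*\in\pi\Z\setminus\{0\}$. Then $e^{-it_*p^2}=e^{it_*p}$, and
\eqref{spike} says that $\phi(t_*)=\phi(\cdot+t_*)$.

The normalized eigenfunctions of $L_{\phi(\cdot+a)}$ are
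$e^{-ina}f_n(\cdot+a)$, so that
$\zeta_n(\phi(\cdot+a))=e^{ina}\zeta_n(\phi)$. Let $d$ be the largest
index with $\zeta_d(\phi)\ne0$. We obtain
$e^{it_*\omega_d(\phi)}=e^{it_*d}$. Since
$\omega_d(\phi)=d^2-\|\phi\|^2$, this contradicts \eqref{irr}. \qed

\subsection{Proof of Theorem \ref{T2} for $-1/2<s\le1/2$}
Intervals of indices are understood as subsets of $\Z$. Let
$A_N:=[\sqrt N,N]$, $J_N:=[5N,6N)$ and
$$
\Lambda_N:=\Big(\sum_{k\in A_N}k^{-2s}\Big)^{1/2},\qquad
\alpha_k:=\Lambda_N^{-2}k^{-2s}\quad(k\in A_N).
$$
Since $s\le1/2$, we have $\Lambda_N\asymp\Lambda(N)\to\infty$. The weights
$\alpha_k$ are monotone in $k$, have sum one, and $\max_k\alpha_k\to0$.
We choose
$$
\xi_k^N:=\frac{\Lambda_N\alpha_k}{\sqrt k}\quad(k\in A_N),\qquad
\xi_j^N:=N^{-s-3/2}\sqrt j\quad(4N\le j<8N),
$$
and $\xi^N:=0$ elsewhere. Then $\|\xi^N\|_{s+1/2}\lesssim1$, and for
$n\in J_N$
\begin{equation}\label{BN}
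B_n(u^N(t))=\delta N^{-s-3/2}\sum_{1\le p<8N-n}
e^{it\omega_{n+p}}\,\ov{\wh{u^N(t)}(p)} .
\end{equation}

\emph{Step 1: the leading term.} Let $h_t:=g(\phi(t))$, a smooth function
of modulus one. The seminorm
$|f|_N:=\Lambda_N^{-1}\sum_{p=1}^{3N}|\wh f(p)|$ satisfies
$|f|_N\lesssim\|f\|_s$. Splitting the sum at a large fixed frequency shows
that it tends to zero uniformly on bounded subsets of $X^s_1$. By
\eqref{weak}, $g(u^N(t_N))\to h_{t_*}$ in $H^{s'+1}$, and this space acts
on $H^s$ by \eqref{P1}. Thus \eqref{uZ} gives
$$
\big|u^N(t_N)+h_{t_*}Z(u^N(t_N))\big|_N\to0 .
$$
In this relation we may discard two parts of $Z$. The part coming from
$\Phi(\phi)$ is bounded in $X^s_1$. The part with frequencies $\ge4N$ is
negligible because $\wh h_{t_*}$ decays rapidly. Hence
\begin{equation}\label{lead}
\Big|u^N(t_N)+\delta\Lambda_Nh_{t_*}
\sum_{k\in A_N}\alpha_ke^{it_N\omega_k}e_k\Big|_N\to0 .
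\end{equation}
For $n,k\ge1$ define
$$
W(n,k):=e^{it_N(\omega_{n+k}-\omega_k)},\qquad
b_n:=\sum_{k\in A_N}\alpha_kW(n,k).
$$
Put $b_n:=0$ for $n\le0$, and
$(\mathcal Cb)_n:=\sum_{j\in\Z}\ov{\wh h_{t_*}(j)}\,b_{n+j}$. We insert
\eqref{lead} into \eqref{BN} and write $p=k+j$. The restriction on $p$ is
automatic if $|j|<\sqrt N$, and the other $j$ are negligible. So,
uniformly for $n\in J_N$,
$$
B_n(u^N(t_N))=-\delta^2N^{-s-3/2}\Lambda_N\big((\mathcal Cb)_n+o(1)\big).
$$
At time zero the same computation gives $\ov{h_0(0)}$ in place of
$(\mathcal Cb)_n$. Since $\rho(N)\Lambda_N\asymp N$, \eqref{red} implies
\begin{equation}\label{key}
\frac1N\sum_{n\in J_N}
\big|(\mathcal Cb)_n-e^{it_N\omega_n}\ov{h_0(0)}\big|^2\to0 .
\end{equation}

\emph{Step 2: $t_*\in\pi\Z$.} As $|h_{t_*}|=1$, the operator $\mathcal C$
is unitary on $\ell^2(\Z)$. As $|b_n|\le1$,
$$
\|{\bf1}_{J_N}\mathcal Cb-\mathcal C({\bf1}_{J_N}b)\|_{\ell^2}
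\le\sum_j|\wh h_{t_*}(j)|\sqrt{2|j|}=O(1).
$$
Therefore \eqref{key} gives $N^{-1}\sum_{n\in J_N}|b_n|^2\to1$. Let
$\mathbb P_N$ be the probability measure which gives the mass $\alpha_k/N$
to $(n,k)\in J_N\times A_N$. Then
\begin{equation}\label{variance}
\int|W(n,k)-b_n|^2\,d\mathbb P_N=1-\frac1N\sum_{n\in J_N}|b_n|^2\to0 .
\end{equation}
A unit shift in $n$ or $k$ changes $\mathbb P_N$ by
$O(1/N+\max\alpha_k)=o(1)$ in total variation. Hence both
$W(n,k+1)/W(n,k)$ and $W(n+1,k+1)/W(n+1,k)$ tend to $1$ in probability.
By \eqref{increments}, the second ratio divided by the first equals
$e^{2it_N(1+\gamma_{n+k+1})}$, which tends uniformly to $e^{2it_*}$. Thus
$t_*\in\pi\Z$.

\emph{Step 3: the times in $\pi\Z$.} By Step 2, $I=\{t\}$ with
$t\in\pi\Z\setminus\{0\}$. So $t_N=t$, no subsequence is needed, and
\eqref{key} and \eqref{variance} hold for every small $\delta$. For fixed
$j$, \eqref{increments} and \eqref{gammatail} give, uniformly in $m\ge N$,
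$$
e^{it(\omega_{m+j}-\omega_m)}=e^{it(2mj+j^2)}+o(1)=e^{itj}+o(1).
$$
It follows that $(\mathcal Cb)_n=\ov{h_t(-t)}\,b_n+o(1)$ on $J_N$. By
\eqref{key} and \eqref{variance},
$$
e^{it(\omega_{n+k}-\omega_n-\omega_k)}\to c:=h_t(-t)\,\ov{h_0(0)}
\qquad\text{in probability.}
$$
For large $N$ and $m\ge\sqrt N$ we have
$\omega_m=m^2-\|\phi\|^2-2\delta^2\sum_l\min\{m,l\}|\xi^N_l|^2$. Since
$e^{2itnk}=1$, the left hand side equals
$e^{it\|\phi\|^2}e^{i\delta^2\Psi_N(n,k)}$, with $\Psi_N$ real and
independent of $\delta$. The measure $\mathbb P_N$ and the limit $c$ are
also independent of $\delta$. Comparing the parameters $\delta$ and
$\sqrt2\,\delta$, we see that the unimodular number $ce^{-it\|\phi\|^2}$
equals its own square. Hence $c=e^{it\|\phi\|^2}$.

Every translate of $\phi$ is an interior point of $\mathcal F$ with the
same properties. Consequently
$$
h_t(x-t)\,\ov{h_0(x)}=e^{it\|\phi\|^2}\qquad\text{for all }x\in\T.
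$$
The continuous function
$(\partial_x^{-1}\phi(t))(x-t)-(\partial_x^{-1}\phi)(x)$ therefore takes
values in $t\|\phi\|^2+2\pi\Z$ and is constant. Its mean is zero, so
$e^{it\|\phi\|^2}=1$. This contradicts \eqref{irr}. \qed

\subsection{Proof of Theorem \ref{T3}(ii)}
Assume that $\|w^\sharp(t)-w^\sharp_{L,*}(t)\|_{s,2,\theta}\le C_0$ for all
$t$ and all $\|u_0\|_s\le R$. Let $\delta>0$ be small, let $N$ be a large
power of two, and write $\Lambda=\Lambda(N)$. Define $u=\Phi^{-1}(\zeta)$
by
$$
\zeta_k:=\delta\Lambda^{-1}k^{-2s-1/2}\quad(1\le k\le N),\qquad
\zeta_j:=\delta^3N^{-s-3/2}\sqrt j\quad(4N\le j<8N,\ j\text{ even}),
$$
and $\zeta:=0$ elsewhere. Then $\eta=\|\zeta\|_{s+1/2}\lesssim\delta$. Let
$S$ be the support of $\zeta$, let $J$ be the set of odd integers in
$[5N,6N)$, and put
$\mathcal N(x)^2:=\sum_{n\in J}n^{2s}\rho(n)^4|x_n|^2$.

\emph{Step 1: $\mathcal N(y)\to0$ as $N\to\infty$.} Suppose first that
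the numbers $1$ and $\omega_k$, $k\in S$, are rationally independent. By
Kronecker's theorem there is a sequence of times along which
$e^{it}\to-1$ and $e^{it\omega_k/2}\to1$ for all $k\in S$. Along it, the
solution with datum $u$ tends to $u$. For $n\in J$ we have $\gamma_n=0$
and $n\pm1\in S$. By \eqref{increments},
$\omega_n=\frac12(\omega_{n-1}+\omega_{n+1})-1$, so
$e^{it\omega_n}\to-1$. The $n$th Fourier coefficient of
$w^\sharp(t)-w^\sharp_{L,*}(t)$ thus tends to $-2iy_n$, and
$$
2\,\mathcal N(y)\min_{n\in J}\theta(n)\le C_0 .
$$
The matrix $(\min\{k,l\})_{k,l\in S}$ is invertible, so rational
independence can be achieved by an arbitrarily small change of
$(\gamma_k)_{k\in S}$. By continuity the inequality holds in any case.

\emph{Step 2: a lower bound.} For $n\in J$ we have $z_n=0$, and
\eqref{expansion} with $M=4N$ reads $y_n=S_n^{\rm lo}+S_n^{\rm mid}$. By
\eqref{mid} and \eqref{Gprime},
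$\mathcal N(S^{\rm mid})\lesssim\delta^6+1/\rho(N)$. The term
$S^{\rm lo}_n$ is linear in the sequence $G$ in \eqref{matrix}, and the
proof of \eqref{low} applies to $G'$ as well. So replacing $G_j$ by
$\zeta_j/\sqrt j$ costs $O(1/\rho(N))$ in the norm $\mathcal N$. What
remains is $\delta^3N^{-s-3/2}\,\Sigma_n$, where
$$
\Sigma_n:=\sum_{m=0}^N\frac{z_m}{\lambda_m-n}
\sum_{\substack{1\le p<8N-n\\ p\ \rm odd}}\wh{ug_m}(-m-p).
$$
Note that $m+p<4N$ in this sum.

In what follows, $o(\cdot)$ refers to $\delta\to0$ and is uniform in
$N,m,n$. By \cite{GKT3}, $\Phi$ is an analytic diffeomorphism near
$0\in H^s_{r,0}$, with $d_0\Phi[f]=(-\wh f(n)/\sqrt n)_{n\ge1}$. Hence
$\|\Pi u+Z(u)\|_s=o(\delta)$ and $\|u\|_s\lesssim\delta$. By Lemma
\ref{Lg}, $\|g_m-1\|\lesssim\delta$ and $\|g_m\|_{s+1}\lesssim1$.
Interpolation and \eqref{P1} give $\|ug_m-u\|_s=o(\delta)$. Therefore
$$
\sum_{1\le l<4N}\big|\wh{ug_m}(-l)
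+\delta\Lambda^{-1}l^{-2s}{\bf1}_{l\le N}\big|=o(\delta)\,\Lambda .
$$
By Lemma \ref{Lkappa}, for $1\le m\le N$ the number $z_m/(\lambda_m-n)$ is
positive and comparable to $\delta\Lambda^{-1}m^{-2s}/N$. Also
$z_0=O(\delta^2)$. Thus, for some $c>0$,
$$
|\Sigma_n|\ge\frac{\delta^2}N\Big(c\,\Lambda^{-2}
\sum_{\substack{1\le m<l\le N\\ l-m\ \rm odd}}(ml)^{-2s}
-o(1)\Lambda^2\Big).
$$
The last sum is the product of the sums of $k^{-2s}$ over the odd and over
the even $k\le N$, so it is $\gtrsim\Lambda^4$. For small $\delta$ we get
$|\Sigma_n|\gtrsim\delta^2\Lambda^2/N$ for all $n\in J$. Since
$\rho(N)\Lambda\asymp N$,
$$
\liminf_{N\to\infty}\mathcal N(y)\ge c'\delta^5-C\delta^6
$$
with $c'>0$. For small fixed $\delta$ this contradicts Step 1. \qed

\appendix
\section{Products and Hankel operators}\label{App}

We use the standard product estimates
\begin{align}
\|hf\|_\sigma&\lesssim\|h\|_a\|f\|_\sigma&&(a>1/2,\ |\sigma|\le a),
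\label{P1}\\
\|hf\|_{2\beta-1/2}&\lesssim\|h\|_\beta\|f\|_\beta&&(1/4<\beta<1/2).
\label{P2}
\end{align}
For $s>-1/2$, multiplication $H^{s+1}\times X^s_1\to X^s_1$ is bounded.
For $s\ne1/2$ this is \eqref{P1}, because $|s+\tau(s)|\le s+1$. For
$s=1/2$ the weight $m(n)=\la n\ra^{1/2}\rho(\la n\ra)$ satisfies
$m(n+k)\lesssim m(n)+m(k)$ and $1/m\in\ell^2$. So $X^{1/2}_1$ is an
algebra, and it contains $H^{3/2}$.

\begin{lemma}\label{Lhankel}
Let $s>-1/2$. For any sequence $G=(G_j)_{j\ge1}$ set
$$
\Gamma_n[G]:=\Big(\sum_{p\ge1}\big(p^{-2s}+(n+p)^{-2s}\big)
|G_{n+p}|^2\Big)^{1/2}.
$$
Then, for all $N\ge1$,
\begin{equation}\label{H1}
\sum_{n\ge N}n^{2s}\rho(n)^2\,\Gamma_n[G]^2
\lesssim\sum_{j>N}j^{2s+2}|G_j|^2 .
\end{equation}
Furthermore, for $h\in H^{s+1}$ and $f\in H^s$,
\begin{equation}\label{H2}
\|\Pi[h\,\Pi^\perp f]\|_{s,1}+\|\Pi^\perp[h\,\Pi f]\|_{s,1}
\lesssim\|h\|_{s+1}\|f\|_s .
\end{equation}
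\end{lemma}

\begin{proof}
The coefficient of $|G_j|^2$ on the left of \eqref{H1} vanishes for
$j\le N$. For $j>N$ it is at most
$$
\sum_{1\le n<j}n^{2s}\rho(n)^2\big((j-n)^{-2s}+j^{-2s}\big).
$$
If $s\ge0$, this is at most
$2j^{2s}\rho(j)^2\Lambda(j)^2\lesssim j^{2s+2}$. If $s<0$, it is at most
$2j^{-2s}\sum_{n<j}n^{4s+1}\lesssim j^{2s+2}$, because $4s+1>-1$. This
proves \eqref{H1}.

For $n\ge1$, the $n$th Fourier coefficient of $h\,\Pi^\perp f$ is
$\sum_{p\ge1}\wh h(n+p)\wh f(-p)$, which is bounded by
$\Gamma_n[\wh h]\,\|f\|_s$. The mean is bounded by $\|h\|_{-s}\|f\|_s$.
This gives the bound for the first term in \eqref{H2}. The second is
treated symmetrically, the additional contribution $\wh f(0)\Pi^\perp h$
being in $H^{s+1}\subset X^s_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benj} T. B. Benjamin, \emph{Internal waves of permanent form in
fluids of great depth}, J. Fluid Mech. 29 (1967).

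\bibitem{Chen} X. Chen, \emph{Talbot effect for the periodic Benjamin--Ono
equation}, arXiv:2608.02567.

\bibitem{GK} P. G\'erard, T. Kappeler, \emph{On the integrability of the
Benjamin--Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021);
arXiv:1905.01849.

\bibitem{GKT1} P. G\'erard, T. Kappeler, P. Topalov, \emph{Sharp
well-posedness results of the Benjamin--Ono equation in $H^s(\T,\R)$ and
qualitative properties of its solutions}, Acta Math. 231 (2023);
arXiv:2004.04857.

\bibitem{GKT2} P. G\'erard, T. Kappeler, P. Topalov, \emph{On the spectrum
of the Lax operator of the Benjamin--Ono equation on the torus}, J. Funct.
Anal. 279 (2020); arXiv:2006.11864.

\bibitem{GKT3} P. G\'erard, T. Kappeler, P. Topalov, \emph{On the analytic
Birkhoff normal form of the Benjamin--Ono equation and applications},
Nonlinear Anal. 216 (2022); arXiv:2103.07981.

\bibitem{GKT} P. G\'erard, T. Kappeler, P. Topalov, \emph{On smoothing
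properties and Tao's gauge transform of the Benjamin--Ono equation on the
torus}, arXiv:2109.00610. Numbering refers to the arXiv version.

\bibitem{IT} M. Ifrim, D. Tataru, \emph{Well-posedness and dispersive decay
of small data solutions for the Benjamin--Ono equation}, Ann. Sci. \'Ec.
Norm. Sup\'er. 52 (2019).

\bibitem{IMOS} B. Isom, D. Mantzavinos, S. Oh, A. Stefanov,
\emph{Polynomial bound and nonlinear smoothing for the Benjamin--Ono
equation on the circle}, J. Differential Equations 297 (2021);
arXiv:2001.06896.

\bibitem{KM} T. Kappeler, R. Montalto, \emph{Normal form coordinates for
the Benjamin--Ono equation having expansions in terms of
pseudo-differential operators}, arXiv:2109.02489.

\bibitem{KLV} R. Killip, T. Laurens, M. Vi\c san, \emph{Sharp
well-posedness for the Benjamin--Ono equation}, Invent. Math. 236 (2024).

\bibitem{Mol} L. Molinet, \emph{Global well-posedness in $L^2$ for the
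periodic Benjamin--Ono equation}, Amer. J. Math. 130 (2008).

\bibitem{Tao} T. Tao, \emph{Global well-posedness of the Benjamin--Ono
equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. 1 (2004).

\end{thebibliography}
\end{document}
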